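\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ssl{\mathfrak{sl}}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\LL{\mathbb L}
\def\B{\mathfrak B}
\def\g{\mathfrak g}
\def\bQ{\mathbf Q}
\def\cF{\mathcal F}
\def\cM{\mathcal M}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\cU{\mathcal U}
\def\cX{\mathcal X}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Darboux transformations with Platonic reduction groups: classification and related integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct Lax-Darboux schemes for $\ssl_N(\C)$ operators with tetrahedral ($N=3$), octahedral ($N=4$) and icosahedral ($N=5,6$) reduction groups. Every rational Darboux matrix of a generic operator is shown to be composed of elementary ones and, for $N=6$, their inverses. The elementary matrices carry an arbitrary B\"acklund parameter. They lead to birational Yang-Baxter maps and to lattice systems with infinite hierarchies of commuting local symmetries.
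\end{abstract}

\section{Introduction}

Many integrable systems are obtained by requiring a Lax operator to be invariant under a finite group which acts both on the spectral parameter and on the underlying Lie algebra. This is the reduction group of Mikhailov \cite{mik81}, and the invariant matrices form an automorphic Lie algebra \cite{LM}. The algebras associated with the Platonic groups and their irreducible projective representations are classified in \cite{KLS}, and related partial differential equations are studied in \cite{bury,BM}. For $\ssl_N$ with $N>2$ such representations exist only when $N=3,4,5,6$.

Less is known about the corresponding Darboux transformations and discrete systems. Lax-Darboux schemes based on $\ssl_2$ were constructed in \cite{KMX}, their Yang-Baxter maps in \cite{KM}, and a scheme with dihedral reduction group in \cite{MPW}. The work closest to ours is that of Berkeley, Mikhailov and Xenitidis \cite{BMX} on the tetrahedral case $N=3$. Assuming that the Darboux matrix is invariant and has simple poles, they found four such matrices, at two special values of the B\"acklund parameter. From these they derived two discrete systems, with one local symmetry in each lattice direction. A general value of the parameter leads to a cubic equation and was left aside. We know of no corresponding schemes for $N=4,5,6$.

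There is also a question of completeness. Mikhailov \cite{mik15} poses the problem of finding, for a given Lax structure, elementary Darboux transformations of which all rational ones are composed, and quotes its solution for the Korteweg-de Vries and nonlinear Schr\"odinger equations. Related theorems show that simple elements generate various rational loop groups \cite{Uh,TU,DFG}. They do not settle the present case. Here the factors must respect a non-cyclic group, also at its fixed points, and every intermediate operator must have the prescribed form.

In this paper we solve this problem, and construct the scheme, for each of $N=3,4,5,6$, with the poles of the Lax operator at the vertices of the polyhedron. We find the elementary Darboux matrices for all values of the parameter. Our main result, Theorem \ref{main}, states that they generate all rational Darboux matrices of a generic operator, with no assumption of invariance and no restriction on the poles. We then derive the associated discrete systems and infinitely many commuting local symmetries for each of them, including the two systems of \cite{BMX}.

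Three of our tools are classical: the description of a dressing factor by its kernel \cite{ZM,TU}, the passage from unique refactorisation to the Yang-Baxter equation \cite{Ves}, and formal diagonalisation \cite{DS,HY,mik15}. The main new step is to show that every possible elementary kernel, including those at fixed points of the group, belongs to a Darboux matrix with simple poles.

Section \ref{s:alg} describes the groups and their automorphic algebras. The elementary Darboux transformations are derived in Section \ref{s:der}, and Section \ref{s:fac} proves that they are complete. Sections \ref{s:sym} and \ref{s:dis} deal with differential-difference and fully discrete systems. Explicit formulas for $N=3,4,5$ are collected in Section \ref{s:exp}, and the last section summarises the results and their limits.

\section{Platonic reduction groups and corresponding automorphic algebras}\label{s:alg}

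Let $G$ be the group generated by $\sigma_s(\lambda)=\omega\lambda$, $\omega=\exp(2\pi i/\nu)$, and the involution $\sigma_r$ in the following table, where $\gamma^2+\gamma=1$.
\[
\begin{array}{c|c|c|c}
G&\nu&\sigma_r(\lambda)&N\\ \hline
\mathbb T&3&(\lambda+2)/(\lambda-1)&3\\
\mathbb O&4&(\lambda+1)/(\lambda-1)&4\\
\mathbb I&5&(\gamma\lambda+1)/(\lambda-\gamma)&5,\ 6
\end{array}
\]
Write $g\in G$ as a quotient $g_1(\lambda)/g_2(\lambda)$ of linear polynomials. Let $\bQ_g$ be the $N\times N$ matrix whose $k$-th row lists the coefficients of $g_1^{N-k}g_2^{k-1}$ in descending powers. This projective representation on $V=\C^N$ is a symmetric power of the defining one, and it is irreducible in all four cases. A matrix $X(\lambda)$ is called \emph{invariant} if
\[
X(g(\lambda))=\bQ_gX(\lambda)\bQ_g^{-1},\qquad g\in G .
\]

Let $\Gamma$ be the orbit of $\infty$. The field of automorphic functions is $\C(J)$, where $J$ has poles of order $\nu$ on $\Gamma$ and no others. We denote by $\B$ the associative algebra of invariant rational matrices with poles only on $\Gamma$, and by $\B_k$ the subspace with poles of order at most $k$. The coefficient of $\lambda^k$ in the expansion of an invariant matrix at infinity lies in
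\[
\g_k={\rm span}\{E_{ij}\,:\,j-i\equiv k \bmod \nu\}.
\]
For $a\in\g_1$ the group average
\begin{equation}\label{average}
e(a)=\frac1\nu\sum_{g\in G}g(\lambda)\,\bQ_g^{-1}a\,\bQ_g=\lambda a+O(1)
\end{equation}
is a traceless element of $\B_1$.

Throughout, $p$ denotes a point outside $\Gamma$, $\kappa=J(p)$, and $\mu\in\{1,2,3\}$ is the order of the stabiliser of $p$. We choose a local coordinate $t$ at $p$ on which the stabiliser acts linearly, so that $J-\kappa$ has order $\mu$ in $t$. The eigenspaces of the stabiliser give a decomposition $V=\bigoplus_{j\in\Z_\mu}V_j$. Their dimensions count the residues of $0,\ldots,N-1$ modulo $\mu$. We label them so that the locally invariant power series form the algebra
\[
\cO_p=\Big\{\sum_{k\ge0}X_kt^k\,:\,X_kV_j\subset V_{j+k}\Big\}.
\]

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] At any point, a principal part invariant under the stabiliser belongs to an invariant matrix with poles only on the orbit of that point. This matrix is unique up to adding a constant scalar. In particular $\B_0=\C I$, $\B_1=\C I\oplus e(\g_1)$ and $\B_k/\B_{k-1}\simeq\g_k$.
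\item[(ii)] The map $\B_{m\nu}\to\cO_p/(J-\kappa)^m\cO_p$ is onto.
\item[(iii)] $\B$ is the sum of $\C[J]I$ and the Lie algebra generated by $e(\g_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i), existence follows by averaging and uniqueness from Schur's lemma. Hence $\dim\B_{m\nu}=1+mN^2$. The map in (ii) has kernel $\C(J-\kappa)^mI$ and a target of dimension $mN^2$, so it is onto. Commutators of matrix units give $[\g_1,\g_k\cap\ssl_N]=\g_{k+1}\cap\ssl_N$. Statement (iii) follows by induction on the order of the pole, a scalar leading coefficient being removed by a power of $J$.
\end{proof}

For $N\le5$ the algebra has simple product relations, which we shall need in Section \ref{s:exp}. Indices are taken modulo $N$, and $x\cdot P=\sum x_iP_i$.

\begin{lemma}\label{products}
For $N=3,4,5$ the space $\B_1$ has a basis $I,P_1,\ldots,P_N$, where $P_i$ is an idempotent with leading coefficient proportional to $E_{i,i+1}$, such that
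\begin{equation}\label{mult}
(x\cdot P)(y\cdot P)=(x*y)\cdot P+\sum_i x_iy_{i+1}P_iP_{i+1}.
\end{equation}
The vector $x*y$ equals, respectively,
\begin{align*}
&\big(x_1y_1,\ x_2y_2,\ x_3y_3\big),\\
&\big((x_1+x_2)y_1,\ x_2(y_2+y_4),\ (x_3+x_4)y_3,\ x_4(y_2+y_4)\big),\\
&\big((x_1+x_2)y_1,\ x_2(y_2+y_5),\ (x_3+x_5)y_3,\ x_4(y_3+y_4),\ x_3y_5+x_5(y_2+y_5)\big).
\end{align*}
The ranks of the $P_i$ are $(1,1,1)$, $(1,2,1,2)$ and $(1,2,2,1,2)$.
\end{lemma}
\begin{proof}
Collect the terms of (\ref{average}) according to their poles. The term with a pole at $0$, if present, vanishes at infinity. The constant term of $e(a)$ at infinity is therefore
\[
\nu\sum_\sigma\sigma(\infty)\,{\rm diag}(\bQ_\sigma^{-1}a\bQ_\sigma).
\]
Here $\sigma=\sigma_r$ for $\mathbb T$ and $\mathbb O$, while for $\mathbb I$ we sum over the two involutions given by the two values of $\gamma$. For $a=E_{12},\ldots,E_{N1}$ the diagonals are
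\begin{align*}
N=3:\ &\tfrac13(1,1,-2),\ \tfrac23(2,-1,-1),\ \tfrac43(1,-2,1);\\
N=4:\ &\tfrac12(1,1,-1,-1),\ \tfrac12(3,-1,1,-3),\ \tfrac32(1,1,-1,-1),\ \tfrac12(1,-3,3,-1);\\
N=5:\ &\tfrac15(7,2,-3,-3,-3),\ \tfrac25(6,1,1,-4,-4),\ \tfrac35(4,4,-1,-1,-6),\\
&\tfrac45(3,3,3,-2,-7),\ \tfrac15(-1,4,-6,4,-1).
\end{align*}
Let $P_i$ be the combination of $e(E_{i,i+1})$ and $I$ whose constant term has as its diagonal the $i$-th row of the matrix $(c_{ij})$ equal to
\[
\frac12\begin{pmatrix}1&1&0\\0&1&1\\1&0&1\end{pmatrix},\quad
\frac16\begin{pmatrix}3&3&0&0\\6&2&4&0\\0&0&3&3\\4&0&6&2\end{pmatrix},\quad
\frac16\begin{pmatrix}4&2&0&0&0\\6&3&3&0&0\\0&0&3&3&6\\0&0&0&2&4\\3&0&6&0&3\end{pmatrix}.
\]
For $j\ne i+1$ the product $(P_i-c_{ij})(P_j-c_{j,i+1})$ has no pole, so it is a scalar. Its $k$-th diagonal entry at infinity is $(c_{ik}-c_{ij})(c_{jk}-c_{j,i+1})$ whenever $k\ne i,j+1$. If $j\neq i$, the choice $k=j$ shows that the scalar is zero. If $j=i$, choose $k$ with $c_{ik}=0$ and use $c_{ii}+c_{i,i+1}=1$ to get $P_i^2=P_i$. These relations are (\ref{mult}). The ranks are the traces, that is, the row sums.
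\end{proof}

\section{Derivation of Darboux transformations}\label{s:der}

Coefficients are taken in an algebraically closed differential field $\cF$ with constants $\C$, in which every linear system of ordinary differential equations has a fundamental solution. Any differential field with constants $\C$ embeds in such a field by repeated Picard-Vessiot extensions. We extend scalars to $\cF$ without changing notation.

Our Lax operator is
\begin{equation}\label{L}
L=\partial_x+e(u),\qquad u\in\cU=\{u\in\g_1\,:\,\tr u^\nu=\nu\}.
\end{equation}
The hypersurface $\cU$ is irreducible and spans $\g_1$. For $N\le5$ its equation is $\prod u_{i,i+1}=1$, and $N=3$ gives the operator of \cite{BMX}. The eigenvalues of $u$ are simple. They are the $\nu$-th roots of unity, together with $0$ when $N=6$. We call $L$ \emph{generic} if the differential field $\C\langle u\rangle$ has differential transcendence degree $\dim\cU$. In other words, $u$ satisfies no differential equation beyond the constraint.

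A \emph{Darboux matrix} from $L$ to $\tilde L=\partial_x+e(\tilde u)$, $\tilde u\in\cU$, is a matrix $M$ with entries in $\cF\otimes\C(\lambda)$ and non-zero determinant such that $\tilde LM=ML$. Equivalently,
\begin{equation}\label{darb}
M_x=Me(u)-e(\tilde u)M .
\end{equation}
Since $e(u)$ and $e(\tilde u)$ are traceless, $\det M\in\C(\lambda)$.

For $M=fI+e(a)\in\B_1$ the determinant is a polynomial in $J$ of degree at most one, because $N<2\nu$. We call $M$ \emph{elementary with parameter $\kappa$} if $\det M$ is a non-zero multiple of $J-\kappa$. We describe such matrices by their behaviour at infinity and at $p$.

We start at infinity. If $M$ is elementary, then $a$ has rank $\nu$, and we put $\ell(M)=\ker a$. For $N\le5$ this is zero, and we set $\LL=\{0\}$. For $N=6$ it is a line in the plane spanned by the first and last basis vectors, and $\LL$ denotes the set of such lines. For $\ell\in\LL$ the space
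\[
\B_1^\ell=\{fI+e(a)\,:\,a\ell=0\}
\]
has dimension $N+1$.

Let $\Theta$ be any projector, given by a power series in $\lambda^{-1}$, whose constant term has image $\ell$. Put
\begin{equation}\label{D}
D=\lambda(I-\Theta)+\Theta,\qquad \det D=\lambda^\nu .
\end{equation}
Then $X\in\B_1$ lies in $\B_1^\ell$ if and only if $XD^{-1}=O(1)$. An elementary matrix with $\ell(M)=\ell$ thus has the form $M=hD$, where $h$ is a \emph{unit}: a power series in $\lambda^{-1}$ with invertible constant term.

At $p$, we grade $V((t))$ by $\Z_\mu$, giving $vt^k$ the degree $j-k$ for $v\in V_j$. The algebra $\cO_p$ preserves this grading. The \emph{kernel} of $X\in\cO_p$, $\det X\ne0$, is
\[
K_p(X)=\{\psi\in V((t))/V[[t]]\,:\,X\psi=0\}.
\]
It is graded and stable under $t$. An \emph{elementary kernel} is a graded $t$-stable subspace of $V((t))/V[[t]]$ all of whose $\mu$ components are one-dimensional. Such a subspace is annihilated by $t^\mu$. The elementary kernels therefore form a projective variety $Y_p$, on which the connected group $H_p$ of invertible elements of $\cO_p/(J-\kappa)\cO_p$ acts.

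\begin{lemma}\label{kernels}
\begin{enumerate}
\item[(i)] The dimension of each component of $K_p(X)$ is the order of $\det X$ in $J-\kappa$.
\item[(ii)] For $X'\in\cO_p$, the matrix $X'X^{-1}$ is regular at $p$ if and only if $X'K_p(X)=0$.
\item[(iii)] For $K\in Y_p$ the equation $XK=0$ imposes at most $N$ linear conditions on $X\in\cO_p$, and $K=K_p(X)$ for some $X\in\cO_p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each component of $V[[t]]$ is a free module of rank $N$ over the power series in $t^\mu$, and $X$ acts on it with determinant $\det X$. This gives (i). Statement (ii) follows from $K_p(X)=X^{-1}V[[t]]/V[[t]]$.

For (iii), choose a complete flag of graded $t$-stable subspaces of $K$. If $X$ annihilates one of them, it maps the next homogeneous generator into some $t^{-1}V_j$, which gives at most $\dim V_j$ new conditions. Each $j$ occurs once, so the total is at most $N$.

Finally, let $\Lambda\subset V((t))$ be the preimage of $K$. All components of $K$ have the same dimension, so $\Lambda/t\Lambda\simeq V$ as graded spaces. A homogeneous basis of $\Lambda$ then gives a graded isomorphism $X:\Lambda\to V[[t]]$, and $K_p(X)=K$.
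\end{proof}

We call a pair $(K,\ell)\in Y_p\times\LL$ \emph{admissible} if $K=K_p(M)$ and $\ell=\ell(M)$ for some elementary $M$. The last part of the next lemma is the key to the classification.

\begin{lemma}\label{admissible}
\begin{enumerate}
\item[(i)] If $(K,\ell)$ is admissible, then $M$ spans the solution space of the linear system
\begin{equation}\label{lin}
XK=0,\qquad X\in\B_1^\ell .
\end{equation}
\item[(ii)] The admissible pairs form a Zariski open set.
\item[(iii)] Every $H_p$-orbit in $Y_p$ contains the first member of an admissible pair.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $X$ solves (\ref{lin}), then $XM^{-1}$ is regular at $p$ and bounded at infinity. It has no poles, so it is a scalar.

(ii) System (\ref{lin}) always has a non-zero solution, by counting dimensions. A solution with $\det X\not\equiv0$ is elementary and has the data $(K,\ell)$. Hence a pair is inadmissible exactly when some non-zero solution has $\det X\equiv0$. This condition is closed, because projection along a projective space is a closed map.

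(iii) We introduce auxiliary zeros and then divide them out. Fix $K\in Y_p$, $\ell\in\LL$ and $D$ as in (\ref{D}), and let
\[
\cX=\{X\in\B\,:\,J^{-3}XD^{-1}=O(1),\ XK=0\}.
\]
Then $\dim\cX\ge1+3N^2=\dim\B_{3\nu}$. On $\cX$ the degree of $\det X$ in $J$ is at most $3N+1$. A general $X\in\cX$ has the following four properties.

(a) The degree equals $3N+1$. An example is $(J-\kappa)^3(fI+e(a))$ with $a\in\cU$, $\ker a=\ell$ and general $f$. For $N=6$, note that the derivative of $\det(fI+e(a))$ in $f$ has leading term $\lambda^5\tr\adj a\ne0$.

(b) The root $\kappa$ is simple. An example in $\B_{2\nu}$ is provided by Lemmas \ref{kernels}(iii) and \ref{basic}(ii).

(c) $X$ is invertible on every degenerate orbit other than $\Gamma$ and that of $p$. An example is $(J-\kappa)I$.

(d) The remaining roots are simple. Indeed, by Lemma \ref{basic}(ii) the subspace $(J-\kappa)\B_{2\nu}\subset\cX$ realises all first jets at any point with trivial stabiliser outside the orbit of $p$. A double zero of the determinant is a condition of codimension two on the jet, while the point varies in one dimension.

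In the same way, the determinant of a general $R\in\B_{3\nu}$ has $3N$ simple roots, none of them on a degenerate orbit or equal to $\kappa$.

Now consider the irreducible variety of collections $(p_i,[\phi_i])$, $1\le i\le3N$, where $[\phi_i]\in\mathbb PV$ and the $p_i$ lie on distinct non-degenerate orbits different from that of $p$. For each collection, both systems
\[
X(p_i)\phi_i=0,\ \ X\in\cX,\qquad\text{and}\qquad R(p_i)\phi_i=0,\ \ R\in\B_{3\nu},
\]
have non-zero solutions. The collections for which the first system has a non-zero solution with $\det X\equiv0$ form a closed set. This set is proper. To see this, take the collection formed by the zeros and null vectors of a general $X$. The matrix $J^{-3}XD^{-1}$ is a unit, so the argument of (i) shows that $X$ is the only solution up to a factor. The same holds for the second system.

Hence there is a collection for which both solutions $X$ and $R$ have non-zero determinants. The prescribed roots exhaust the possible degrees. So $J^{-3}XD^{-1}$ and $J^{-3}R$ are units, the kernels of $X$ and $R$ agree at each $p_i$, $K_p(X)=K$, and $R$ is invertible at $p$. It follows that $XR^{-1}$ belongs to $\B_1$ and is elementary. Its kernel $RK$ lies in the orbit of $K$.
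\end{proof}

For $j\in\Z_\mu$, let $\cM_{\kappa,j}$ be the set of elementary matrices for which $\ker M(p)$ is a line in $V_j$. We call these sets \emph{families}. There is one family for a general $\kappa$, and there are two and three at the two special values.

The kernel of $M\in\cM_{\kappa,j}$ is generated by $t^{-\mu}\phi$, where
\[
\phi=\phi_0+\phi_1t+\cdots+\phi_{\mu-1}t^{\mu-1},\qquad \phi_i\in V_{j+i},\quad\phi_0\neq0 .
\]
Such kernels form an $H_p$-stable set, parametrised by an open subset of $\mathbb P^{N-1}$. By Lemma \ref{admissible}, each family is non-empty and irreducible. Modulo scalars it is birational to $\mathbb P^{N-1}\times\LL$, and Cramer's rule applied to (\ref{lin}) gives the parametrisation.

Each family is an open part of the hypersurface $\det M(p)=0$ in $\B_1$, and the differential of $\det M(p)$ does not vanish on it. Indeed, by Lemma \ref{admissible}(i) the $N$ conditions in (\ref{lin}) are independent, so $X(p)\phi_0$ takes all values in $V_j$ as $X$ varies in $\B_1$. The differential $\tr(\adj M(p)\,X(p))$ is the value on this vector of a non-zero linear form on $V_j$.

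We now return to $L$. By formal diagonalisation \cite{DS,mik15}, for each eigenvalue $\zeta$ of $u$ there is a unique projector $\Theta^\zeta$, a power series in $\lambda^{-1}$, which commutes with $L$ and whose constant term is the spectral projector of $u$ for $\zeta$. These projectors are mutually orthogonal and sum to $I$. Their coefficients are differential polynomials in $u$. Let $D_L$ be the series (\ref{D}) with $\Theta=\Theta^0$ for $N=6$, and with $\Theta=0$ otherwise. It commutes with $L$.

\begin{lemma}\label{generic}
Let $L$ be generic, and let $y$ be a finite tuple in $\cF$ with $y_x\in\C(y,u)$. Then $u$ is a generic point of $\cU$ over $\C(y)$. In particular, its components are linearly independent over $\C(y)$.
\end{lemma}
\begin{proof}
Let $d=\dim\cU$, and suppose that $u$ has transcendence degree less than $d$ over $\C(y)$. Differentiating the algebraic relations, we see that each further derivative of $u$ adds at most $d-1$ to the transcendence degree. The field $\C(y,u,\ldots,\partial_x^mu)$ then has transcendence degree at most ${\rm const}+(m+1)(d-1)$. By genericity this degree is at least $(m+1)d$, which is impossible for large $m$.
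\end{proof}

\begin{theorem}\label{elementary}
\begin{enumerate}
\item[(i)] An elementary matrix with $\det M=J-\kappa$ is a Darboux matrix for $L$ if and only if $K_p(M)$ is stable under $L$ and $\ell(M)=\ker u$.
\item[(ii)] If $L$ is generic, then every $L$-stable elementary kernel is the kernel of an elementary Darboux matrix, unique up to a constant factor.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $\tilde LM=ML$, then $K_p(M)$ is stable under $L$. The leading term of (\ref{darb}) is
\begin{equation}\label{lead}
\tilde ua=au .
\end{equation}
For $N=6$ it shows that $u$ preserves the line $\ker a$. As $u\in\g_1$ shifts the eigenspaces of $\bQ_{\sigma_s}$, it must annihilate this line.

Conversely, stability of $K_p(M)$ means that $MLM^{-1}$ preserves $V[[t]]$, so it is regular at $p$. At infinity $M=hD_L$. Thus $MLM^{-1}=hLh^{-1}$ has a simple pole whose coefficient $\tilde u$ is conjugate to $u$. By Lemma \ref{basic}(i), $MLM^{-1}$ differs from $\partial_x+e(\tilde u)$ by a scalar. This scalar vanishes because $\det M$ does not depend on $x$.

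(ii) Let $y$ be affine coordinates of the kernel $K$ in the ambient Grassmannian. Stability under $L$ is a Riccati system
\[
y_x=\sum_iu_i\,\xi_i(y),
\]
where the $u_i$ are the components of $u$ and the vector fields $\xi_i$ are induced by a basis of $e(\g_1)$. Let $Z\subset Y_p$ be the smallest subvariety defined over $\C$ which contains $K$. If a complex polynomial $\varphi$ vanishes at $y$, then $\sum u_i(\xi_i\varphi)(y)=0$. By Lemma \ref{generic}, every $\xi_i\varphi$ vanishes at $y$. So all the $\xi_i$ are tangent to $Z$.

By Lemma \ref{basic}(ii) and (iii), $e(\g_1)$ and the scalars generate the Lie algebra of $H_p$. Hence $Z$ is a union of $H_p$-orbits, and $Z\times\LL$ contains an admissible pair by Lemma \ref{admissible}(iii). By Lemma \ref{generic} again, $(K,\ker u)$ is a generic point of $Z\times\LL$. Since admissibility is an open condition, this pair is admissible. It remains to normalise the determinant and apply (i).
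\end{proof}

In particular, a generic operator has a Darboux matrix in every family. One takes a solution $\phi$ of $L\phi=O(t^\mu)$ of the form above and solves (\ref{lin}) with $\ell=\ker u$.

\section{Factorisation of Darboux transformations}\label{s:fac}

We first establish three properties of an arbitrary Darboux matrix.

\begin{lemma}\label{three}
Let $M$ be a Darboux matrix from a generic operator $L$ to $\tilde L$.
\begin{enumerate}
\item[(i)] There is a non-zero $c\in\C(\lambda)$ such that $cM$ is invariant.
\item[(ii)] If $M$ is invariant, then $M=hJ^mD_L^n$ at infinity, with a unit $h$ and integers $m,n$, where we take $m=0$ for $N\le5$. The exponents $m,n$ add under composition.
\item[(iii)] $\tilde L$ is generic.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose that a non-zero traceless matrix $Z$ with entries in $\cF\otimes\C(\lambda)$ commutes with $L$. After clearing denominators, $Z$ is a polynomial in $\lambda$. The equation $Z_x=[Z,e(u)]$ shows that Lemma \ref{generic} applies to its coefficients. Its leading coefficient commutes with $u$, and therefore with all of $\g_1$. Since $\g_1$ generates the full matrix algebra, this coefficient is scalar and traceless, a contradiction. Thus only scalars commute with $L$.

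For $g\in G$, the matrix $\bQ_g^{-1}M(g(\lambda))\bQ_g$ is again a Darboux matrix from $L$ to $\tilde L$. It therefore equals $c_gM$ for some non-zero $c_g\in\C(\lambda)$. By the linear independence of field automorphisms, there is $b\in\C(\lambda)$ with $c=\sum_g b(g(\lambda))c_g\neq0$. Then $cM$ is the sum of the transforms of $bM$ under $G$, so it is invariant.

(ii) Let $\tilde\Theta^\xi$ be the projectors of $\tilde L$. The series $\tilde\Theta^\xi M\Theta^\zeta$ satisfies (\ref{darb}). If it is non-zero, its leading coefficient $w$ obeys $0=wu-\tilde uw=(\zeta-\xi)w$. Hence $M\Theta^\zeta=\tilde\Theta^\zeta M$.

Let $k_\zeta$ be the order of the pole of $M\Theta^\zeta$. Its leading coefficient maps the $\zeta$-eigenline of $u$ onto that of $\tilde u$. Consequently $M=h\sum_\zeta\lambda^{k_\zeta}\Theta^\zeta$ with a unit $h$. By uniqueness, $\sigma_s$ permutes the projectors with $\zeta\ne0$ cyclically, so the corresponding $k_\zeta$ are equal. For $N=6$ the order of the automorphic function $\det M$ is divisible by $\nu$, and hence so is $k_0$. This gives the stated form. Additivity follows from $hD_Lh^{-1}=D_{\tilde L}$.

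(iii) By (i), some multiple $X$ of $M^{-1}$ by an element of $\C(\lambda)$ lies in $\B$. It is a Darboux matrix from $\tilde L$ to $L$, of the form $hJ^mD_{\tilde L}^n$. Up to a factor, it is the only solution in $\B$ of the linear conditions
\[
X'K_p(X)=0\ \text{ for all }p,\qquad X'J^{-m}D_{\tilde L}^{-n}=O(1),
\]
because $X'X^{-1}$ then has no poles. The kernels $K_p(X)$ are stable under $\tilde L$, so their coordinates satisfy Riccati equations. They generate a differential field $\mathcal E$ of finite transcendence degree over $\C\langle\tilde u\rangle$. Thus $X$ is proportional to a matrix defined over $\mathcal E$, and the components of $u$ lie in $\mathcal E$. So the differential transcendence degree of $\C\langle\tilde u\rangle$ is at least that of $\C\langle u\rangle$.
\end{proof}

By a \emph{chain} we mean a product $M_k\cdots M_1$, $k\geq0$, in which $M_i$ is an elementary Darboux matrix from $L_{i-1}$ to $L_i$ and all the $L_i$ have the form (\ref{L}).

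\begin{theorem}\label{main}
Let $M$ be any Darboux matrix from a generic operator $L$ to $\tilde L$. If $N=3,4,5$, then
\[
M=c(\lambda)\,M_k\cdots M_1,\qquad c\in\C(\lambda),
\]
for a chain from $L$ to $\tilde L$. If $N=6$, then $M=c(\lambda)R^{-1}R'$, where $R'$ and $R$ are chains from $L$ and $\tilde L$, respectively, to a common operator.
\end{theorem}
\begin{proof}
By Lemma \ref{three}(i) we may assume that $M\in\B$. Suppose that $\det M$ has a root $\kappa=J(p)$. The space $K_p(M)$ is stable under $L$, so it has a basis of solutions of $L\psi=0$. These solutions form a complex vector space $\bigoplus_jK_j$ with maps $t:K_j\to K_{j-1}$. By Lemma \ref{kernels}(i), the $K_j$ have equal positive dimension.

For any cyclic system of linear maps between such spaces, there are lines $l_j\subset K_j$ with $tl_j\subset l_{j-1}$. When the maps are invertible, take an eigenvector of their composite and its images. The general case follows by a limit, since projective spaces are compact. These lines span over $\cF$ an $L$-stable elementary kernel $K\subset K_p(M)$.

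Let $M_1$ be the elementary Darboux matrix with kernel $K$ given by Theorem \ref{elementary}, and let $L_1$ be the transformed operator. Then $L_1$ is generic, and $MM_1^{-1}$ is a Darboux matrix from $L_1$ to $\tilde L$. It lies in $\B$ by Lemma \ref{kernels}(ii). Its determinant has degree smaller by one, and its exponent $m$ is that of $M$.

Repeating this step we reach $M=M'R''$, where $R''$ is a chain and $M'\in\B$ has constant determinant. The exponents of $M'$ therefore satisfy $Nm+n=0$. If $m=0$, then $M'$ has no poles and is a constant scalar. This finishes the proof for $N\le5$, and also for $N=6$ with $m=0$.

Let $N=6$. If $m<0$, then $J^{-m}M'\in\B$ has first exponent zero, so it is a constant multiple of a chain. If $m>0$, the same argument applies to $M'^{-1}\in\B$, which is a Darboux matrix for the generic operator $\tilde L$.
\end{proof}

\section{Darboux-Lax representations of local symmetries}\label{s:sym}

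We now regard a family $\cM=\cM_{\kappa,j}$ as the phase space at each site of a lattice. Let $M_n\in\cM$, $n\in\Z$, and let $\cS$ be the shift in $n$. A function is \emph{local} if it is rational in finitely many $M_n$. We call the sequence \emph{transversal} if
\[
\ker M_n(p)\not\subset\im M_{n-1}(p)\qquad\text{for all }n.
\]
This holds generically, because $\ker M_n(p)$ is a general line in $V_j$ and the hyperplane $\im M_{n-1}(p)$ does not contain $V_j$. The following lemma is a form of the discrete diagonalisation of \cite{HY,mik15}.

\begin{lemma}\label{projector}
For a transversal sequence there is a unique sequence of projectors $\Pi_n$, power series in $t$, such that $\cS(\Pi)M=M\Pi$ and $\Pi_n(0)$ projects onto $\ker M_n(p)$ along $\im M_{n-1}(p)$. They lie in $\cO_p$, have local coefficients and satisfy $M\Pi=O(t^\mu)$.

Moreover, let $\tilde M$ be another transversal sequence, with projectors $\tilde\Pi$. If Laurent series $Z_n$ with poles of bounded order satisfy $\cS(Z)M=\tilde MZ$ up to non-zero scalar factors, then $Z\Pi=\tilde\Pi Z$.
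\end{lemma}
\begin{proof}
At each site choose a basis adapted to $\ker M_n(p)\oplus\im M_{n-1}(p)$. Then
\[
M=\begin{pmatrix}t\alpha&t\beta\\t\chi&\delta\end{pmatrix},\qquad\det\delta(0)\ne0 .
\]
The lines spanned by $(1,y_n)$ and the hyperplanes $\{(z_nw,w)\}$ are carried from site to site if
\[
y=t\delta^{-1}\big(\cS(y)(\alpha+\beta y)-\chi\big),\qquad
\cS(z)=t\big(\alpha z+\beta-\cS(z)\chi z\big)\delta^{-1}.
\]
These equations determine $y$ and $z$ order by order, with local coefficients, and so define $\Pi$. The matrix $M$ maps $(I-\Pi)V[[t]]$ isomorphically onto its shift. Since $\det M$ has order $\mu$, we get $M\Pi=O(t^\mu)$.

The block $W=\tilde\Pi Z(I-\Pi)$ satisfies the same equation as $Z$. If it is non-zero, then the order of $W_{n+1}$ in $t$ is strictly greater than that of $W_n$. As $n\to-\infty$ this contradicts the bound on the poles. For the block $(I-\tilde\Pi)Z\Pi$ the inequality is reversed, and we let $n\to+\infty$. Both blocks vanish, so $Z\Pi=\tilde\Pi Z$. The choice $Z=I$ proves uniqueness, and uniqueness implies invariance under the stabiliser.
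\end{proof}

For $k\geq1$, let $\Omega_k$ be the invariant matrix with poles only on the orbit of $p$ such that
\[
\Omega_k=(J-\kappa)^{-k}\Pi+O(1)\ \text{ at }p,\qquad \tr\Omega_k=(J-\kappa)^{-k}.
\]
It exists and is unique by Lemma \ref{basic}(i), and its coefficients are local.

\begin{theorem}\label{flows}
The equations
\begin{equation}\label{flow}
\partial_{\tau_k}M=\cS(\Omega_k)M-M\Omega_k,\qquad k=1,2,\ldots,
\end{equation}
define commuting local flows on sequences in $\cM$. These flows are linearly independent, also modulo rescalings of $M$.
\end{theorem}
\begin{proof}
Since $\cS(\Pi)M=M\Pi$, the right-hand side of (\ref{flow}) is regular at $p$, so it lies in $\B_1$. It preserves $\det M$ because $\tr\Omega_k$ is independent of $n$. Hence it is tangent to $\cM$.

Differentiating $\cS(\Pi)M=M\Pi$, we find that $Z=\partial_{\tau_k}\Pi-[\Omega_k,\Pi]$ satisfies $\cS(Z)M=MZ$. By Lemma \ref{projector}, $Z$ commutes with $\Pi$. But $\Pi^2=\Pi$ gives $Z=Z\Pi+\Pi Z$, and so $Z=0$.

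Write $\Omega_k=R_k+N_k$, where $R_k=(J-\kappa)^{-k}\Pi$ and $N_k$ is regular at $p$. Modulo regular terms,
\[
\partial_{\tau_k}\Omega_l=[N_k,R_l],\qquad [\Omega_l,\Omega_k]=[R_l,N_k]+[N_l,R_k].
\]
It follows that the left-hand side of
\begin{equation}\label{zc}
\partial_{\tau_k}\Omega_l-\partial_{\tau_l}\Omega_k+[\Omega_l,\Omega_k]=0
\end{equation}
has no poles. It is invariant and traceless, so (\ref{zc}) holds and the flows commute.

Suppose that a non-trivial combination $\Omega=\sum c_k\Omega_k$ only rescales $M$. Taking traces shows that $\cS(\Omega)=M\Omega M^{-1}$. Now $\Omega=\rho\Pi+O(1)$, where the fixed scalar function $\rho$ has a pole of order at least $\mu$. So $\Omega$ determines $\Pi$ modulo $t^\mu$, and hence the kernel $K_p(M)$, which is the image of $t^{-\mu}\Pi V[[t]]$. By Lemma \ref{admissible}(i) and induction, the classes of $M_0,\ldots,M_{r-1}$ are rational functions of the finitely many coefficients of $\Omega$ at site $0$ and of $\ell(M_0),\ldots,\ell(M_{r-1})$. This gives
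\[
r(N-1+\dim\LL)\le{\rm const}+r\dim\LL
\]
for all $r$, a contradiction.
\end{proof}

Note that $M\Pi=O(t^\mu)$ implies $\Omega_1\in M^{-1}\B_1$. This is the form which was taken as an ansatz in \cite{BMX}.

\begin{corollary}\label{vertex}
Let $N\le5$ and $\dim V_j=1$. Then
\begin{equation}\label{uflow}
\partial_{\tau_k}u=[\Omega_k(\infty),u],\qquad k=1,2,\ldots,
\end{equation}
is an infinite hierarchy of independent commuting evolutionary equations, rational in the potential $u$ and its shifts.
\end{corollary}
\begin{proof}
The relation $\cS(u)a=au$ from (\ref{lead}) determines $a$ up to a factor, and every invertible $a\in\g_1$ arises in this way. The condition $M(p)V_j=0$ expresses $f$ linearly through $a$. Thus $M$ is, up to a factor, a rational function of $u$ and $\cS(u)$. The leading coefficient of (\ref{flow}) is $\partial_{\tau_k}a=\cS(\Omega_k(\infty))a-a\,\Omega_k(\infty)$, which shows that (\ref{uflow}) induces (\ref{flow}) modulo rescalings. Commutativity is (\ref{zc}) at $\lambda=\infty$.
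\end{proof}

\section{Darboux pairs and fully discrete systems}\label{s:dis}

Let $M\in\cM$ and $M'\in\cM'$ belong to families with parameters $\kappa=J(p)$ and $\kappa'=J(p')$. We let them define the shifts $\cS_1$ and $\cS_2$. Their compatibility condition is
\begin{equation}\label{quad}
\cS_2(M)M'=\cS_1(M')M .
\end{equation}
In this section, matrices and equations between them are considered up to non-zero factors independent of $\lambda$.

\begin{theorem}\label{YB}
Let $\kappa\ne\kappa'$. For generic $(M,M')$ the equation $M'M=\hat M\hat M'$ has a unique solution $(\hat M,\hat M')\in\cM\times\cM'$. The resulting maps are birational, and they satisfy the Yang-Baxter equation for any three families with distinct parameters.

For $N\le5$, system (\ref{quad}) determines $\cS_2(M)$ and $\cS_1(M')$ rationally from $M$ and $M'$, and it is multi-dimensionally consistent.
\end{theorem}
\begin{proof}
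Consider a product $X$ of elementary matrices with distinct parameters, and suppose that the product of their leading coefficients has rank $\nu$. This is automatic for $N\le5$. It holds generically for $N=6$, because a general line in $\LL$ is not contained in the image of the preceding leading coefficient.

The right-hand factor of $X$ has the same kernel as $X$ at its own parameter. Its space $\ell$ is the null space of the leading coefficient of $X$. So this factor is determined by $X$ and its parameter. By induction, the whole factorisation is determined by $X$ and the order of the parameters.

For existence, note that $M$ is invertible at $p'$. The pair $(M^{-1}K_{p'}(M'),\ell(M))$ is generic among the data of the family $\cM'$, so it defines $\hat M'\in\cM'$. The matrix $\hat M=M'M\hat M'^{-1}$ is regular at $p'$. It has a simple pole at infinity, since $M\hat M'^{-1}$ is a unit. Its kernel at $p$ is $\hat M'K_p(M)$, and hence $\hat M\in\cM$.

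By uniqueness the map is generically injective, and so birational. The two sides of the Yang-Baxter equation give factorisations of one triple product with the same order of parameters. They therefore coincide.

Let $N\le5$. Equation (\ref{quad}) requires
\begin{equation}\label{corner}
K_{p'}(\cS_1M')=MK_{p'}(M').
\end{equation}
This kernel is generic and determines $\cS_1(M')$. As above, $\cS_1(M')MM'^{-1}$ then lies in $\cM$. For a third matrix $M''$ with kernel $K''$, the two ways of computing $\cS_1\cS_2(M'')$ give the kernels $\cS_1(M')MK''$ and $\cS_2(M)M'K''$. These agree by (\ref{quad}).
\end{proof}

In the next theorem the two parameters may coincide.

\begin{theorem}\label{symmetries}
Let $\Omega_k$ be constructed from $M$ along the first lattice direction. On the solutions of (\ref{quad}) which are transversal in this direction, the flows
\[
\partial_{\tau_k}M=\cS_1(\Omega_k)M-M\Omega_k,\qquad
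\partial_{\tau_k}M'=\cS_2(\Omega_k)M'-M'\Omega_k
\]
are commuting local symmetries. The same holds in the second direction.
\end{theorem}
\begin{proof}
Lemma \ref{projector} with $Z=M'$ and $\tilde M=\cS_2(M)$ gives $M'\Pi=\cS_2(\Pi)M'$. So $\partial_{\tau_k}M'$ is regular at $p$ and lies in $\B_1$. It preserves $\det M'$, and is therefore tangent to $\cM'$. Both sides of (\ref{quad}) evolve by the same linear equation $\partial_{\tau_k}X=\cS_1\cS_2(\Omega_k)X-X\Omega_k$, so (\ref{quad}) is preserved. Commutativity follows from (\ref{zc}).
\end{proof}

When $\kappa\neq\kappa'$, Theorem \ref{YB} shows that the matrices along any finite increasing lattice path are free data. Generic solutions are then transversal in both directions.

\section{Explicit integrable systems}\label{s:exp}

Let $N\le5$. We now use the basis of Lemma \ref{products} and write $M=fI+a\cdot P$. We normalise $J$ so that it vanishes at the points with $\mu=3$ and so that its coefficient in $\det M$ is $a_1\cdots a_N$.

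\begin{lemma}\label{dets}
We have $\det M=\Delta(f,a)+Ja_1\cdots a_N$, where for $N=3,4,5$, respectively,
\begin{align*}
\Delta&=(f+a_1)(f+a_2)(f+a_3),\\
\Delta&=f(f+a_2+a_4)\big[(f+a_1+a_2)(f+a_3+a_4)-a_2a_4\big],\\
\Delta&=f\big[(f+a_1+a_2)(f+a_3+a_5)-a_2a_5\big]\\
&\qquad\times\big[(f+a_2)(f+a_3+a_4+a_5)-(a_2-a_4)a_5\big].
\end{align*}
\end{lemma}
\begin{proof}
At a point with $\mu=3$ the blocks $V_j$ have sizes $(1,1,1)$, $(2,1,1)$ and $(2,2,1)$. By Lemma \ref{basic}(ii) they are inequivalent irreducible representations of $\B$. We identify them from (\ref{mult}) and the ranks of the $P_i$.

For $N=3$ we have $P_{i+1}P_i=0$, so each block carries exactly one non-zero $P_i$.

For $N=4$ the only one-dimensional representations are $(P_i)=(0,0,0,0)$ and $(0,1,0,1)$. In the remaining block all the $P_i$ have rank one. In a suitable basis the relations force
\[
P_1=E_{11},\quad P_2=E_{11}+E_{12},\quad P_3=E_{22},\quad P_4=E_{21}+E_{22}.
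\]

For $N=5$ all the $P_i$ vanish in a one-dimensional representation. In each two-dimensional block $P_2,P_3,P_5$ have equal rank and $P_3P_2=0$, so their rank is one in both blocks. The relations force
\[
P_2=E_{11}+E_{12},\quad P_3=E_{22},\quad P_5=E_{21}+E_{22},
\]
with $P_1\in\{0,E_{11}\}$ and $P_4\in\{0,E_{22}-E_{12}\}$. Since $P_1P_4=0$, the matrix $P_1$ is non-zero in one block and $P_4$ in the other. Multiplying the determinants of the blocks gives $\Delta$.
\end{proof}

After a scalar gauge transformation and a rescaling of $x$, the Lax operator is $\partial_x+u\cdot P$ with $u_1\cdots u_N=1$. For affine functions $\varphi,\psi$ of $a$, and a second vector $b$, we write
\[
\langle\varphi,\psi\rangle=\varphi(a)\psi(b)-\varphi(b)\psi(a).
\]

\begin{theorem}\label{explicit}
The B\"acklund transformation with Darboux matrix proportional to $M=I+a\cdot P$ is
\[
\tilde u_ia_{i+1}=a_iu_{i+1},\qquad a_x=u-\tilde u+a*u-\tilde u*a .
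\]
Its parameter is the first integral $\kappa=-\Delta(1,a)/(a_1\cdots a_N)$.

With $M'=I+b\cdot P$, system (\ref{quad}) takes the form
\[
\cS_2(a_i)=w_ia_{i+1},\qquad\cS_1(b_i)=w_ib_{i+1},
\]
where the $w_i$ solve the following linear equations. For $N=3$,
\[
w_i\langle a_{i+1},1+a_i\rangle=a_i-b_i .
\]
For $N=4$ and $i=1,3$,
\begin{align*}
&w_i\langle a_{i+1},1+a_i\rangle+w_{i+1}\langle a_{i+2},a_i\rangle=a_i-b_i,\\
&w_{i+1}\langle a_{i+2},1+a_2+a_4\rangle=a_{i+1}-b_{i+1}.
\end{align*}
For $N=5$,
\begin{align*}
&w_1\langle a_2,1+a_1\rangle+w_2\langle a_3,a_1\rangle=a_1-b_1,\\
&w_2\langle a_3,1+a_2+a_5\rangle=a_2-b_2,\\
&w_3\langle a_4,1+a_3\rangle+w_5\langle a_1,a_3\rangle=a_3-b_3,\\
&w_4\langle a_5,1+a_3+a_4\rangle=a_4-b_4,\\
&w_5\langle a_1,1+a_2+a_5\rangle+w_3\langle a_4,a_5\rangle=a_5-b_5 .
\end{align*}
\end{theorem}
\begin{proof}
The matrices $I$, $P_i$ and $P_iP_{i+1}$ form a basis of $\B_2$. A change of scalar normalisation can only add a multiple of $M$ to (\ref{darb}), and the coefficient of $I$ shows that this multiple is zero. By (\ref{mult}), the coefficients of $P_iP_{i+1}$ and $P_i$ give the B\"acklund transformation. The value of $\kappa$ comes from Lemma \ref{dets}.

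In (\ref{quad}), the coefficients of $P_iP_{i+1}$ give $\cS_2(a_i)b_{i+1}=\cS_1(b_i)a_{i+1}$, which defines $w_i$. The coefficients of $P_i$ give
\[
a+\cS_1(b)+\cS_1(b)*a=b+\cS_2(a)+\cS_2(a)*b .
\]
Written in components, these are the stated equations.
\end{proof}

On the level sets of $\kappa$ and $\kappa'$ these systems have $N-1$ components per edge. They are multi-dimensionally consistent and have infinitely many symmetries by Theorems \ref{YB} and \ref{symmetries}. The system with $N=3$ is of the type produced by periodic reductions of Desargues maps \cite{Dol,Kas}, and we do not claim it as new in itself. We have not found the octahedral and icosahedral systems in the literature.

The linear factors $f$ and $f+a_2+a_4$ for $N=4$, and $f$ for $N=5$, give families to which Corollary \ref{vertex} applies. They yield hierarchies with three and four independent components.

\begin{remark}
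{\rm For $N=3$ the $P_i$ correspond to the matrices $\frac13\mathbf I-\mathbf e_i$ of \cite{BMX}, taken in reverse cyclic order. The matrices $M_{(1)},M_{(2)},M_{(3)}$ of that paper belong to the families $f=-a_i$ with $\kappa=0$, and $M_{(4)}$ belongs to the family $f=0$ with $\kappa=-1$. The constant matrix $M_{(0)}$ is a scalar multiple of the elementary matrix $I-P_1-P_2-P_3$, whose three blocks at $\kappa=0$ all vanish.

The four families have $\dim V_j=1$. Thus Corollary \ref{vertex} and Theorem \ref{symmetries} give the systems $Q_{(1,2)}$ and $Q_{(1,4)}$ of \cite{BMX} an infinite commuting hierarchy of rational local symmetries in each lattice direction. The cubic equation met there is solved by setting $x_i=1+1/a_i$ in $I+a\cdot P$, which turns it into $x_1x_2x_3=-\kappa$.}
\end{remark}

\section{Conclusions}

We have constructed Lax-Darboux schemes with Platonic reduction groups in each of the dimensions $N=3,4,5,6$. Theorem \ref{elementary} gives the elementary Darboux transformations for every value of the B\"acklund parameter, and Theorem \ref{main} shows that a generic operator has no rational Darboux transformations beyond those which they generate. The associated differential-difference hierarchies are given in Theorem \ref{flows}. By Theorem \ref{symmetries} they are symmetries of the discrete systems of Theorem \ref{YB}, which are written out for $N\le5$ in Theorem \ref{explicit}. For $N=6$ the scheme is determined by (\ref{average}) and the linear system (\ref{lin}), but we have not expanded it in coordinates.

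Our results concern one representation in each dimension, with the poles at the vertices. The factorisation theorem assumes a generic potential. Operators with poles on other orbits, and additional transformations which might exist for special potentials, are not treated here.

\end{document}
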